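\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Fan}{Fan}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dv}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cm}[2]{(#1\Vert#2)}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Denominator vector fans for all seeds of affine type}
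\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading and Stella showed that the denominator vectors of a cluster algebra of affine type span a simplicial fan when the initial seed is acyclic. We prove this for every initial seed, in all skew-symmetrizable affine types. In particular, the denominator conjecture of Fomin and Zelevinsky holds in affine type. We also prove the conjecture of Reading and Stella that their compatibility degree computes all denominator vectors. The main tool is a stably $3$-Calabi--Yau Frobenius category attached to a pair of clusters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Denominator vectors, or $\dv$-vectors, gave the first parametrization of cluster variables in finite type. Fomin and Zelevinsky conjectured that they distinguish cluster monomials, for any cluster algebra and any initial seed \cite[Conjecture~4.17]{FZ}. This \newword{denominator conjecture} is false in general: Fei \cite{Fei} found a counterexample in rank $4$. It is true in finite type, by work of Fu and Geng \cite{FG2,FG3}.

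A cluster algebra is of \newword{affine type} if it has an acyclic seed whose Cartan matrix is affine. Reading and Stella \cite{RS} modeled these algebras by a set $\Phi_c$ of roots, a compatibility degree $\cm\alpha\beta$ on $\Phi_c$, and a complete fan $\Fan_c(\Phi)$ in the span $V$ of the roots. They proved \cite[Theorem~1.2]{RS} that, for an \emph{acyclic} initial seed, the $\dv$-vectors of clusters span a fan, namely the real part of $\Fan_c(\Phi)$. Our main result removes the hypothesis of acyclicity.

\begin{theorem}\label{main}
Let $\Sigma$ be any seed of a skew-symmetrizable cluster algebra of finite or affine type, and take $\dv$-vectors with respect to $\Sigma$.
\begin{enumerate}
\item The $\dv$-vectors of each cluster are linearly independent. They span the maximal cones of a simplicial fan whose underlying complex is the cluster complex.
\item Distinct cluster monomials have distinct $\dv$-vectors.
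\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows from two more precise statements. The first is \cite[Conjecture~1.3]{RS}. We write $x(\beta)$ for the cluster variable labeled by a real root $\beta\in\Phi_c$.

\begin{theorem}\label{formula}
In affine type, if $\Sigma$ has cluster $x(\gamma_1),\dots,x(\gamma_n)$, then
\[\dv_\Sigma(x(\beta))=\bigl(\cm{\gamma_1}\beta,\dots,\cm{\gamma_n}\beta\bigr).\]
\end{theorem}

For a real cluster $C=\{\gamma_1,\dots,\gamma_n\}$, let $D_C:V\to\R^n$ be the map that is linear on each cone of $\Fan_c(\Phi)$ and sends each $\beta\in\Phi_c$ to $(\cm{\gamma_i}\beta)_i$. Here $\beta$ may be the imaginary root $\delta$.

\begin{theorem}\label{homeo}
In affine type, $D_C$ is a homeomorphism for every real cluster $C$.
\end{theorem}

Thus every $\dv$-vector fan of affine type extends to a complete simplicial fan with one more ray.

The heart of the matter is the sign of the determinant of the compatibility degrees between two clusters. In Section~\ref{frob} we attach a Frobenius category to two clusters and show that its stable Auslander--Reiten quiver is governed by Dynkin diagrams. In Section~\ref{ext}, positivity of inverse Cartan matrices gives the required sign for matrices of $\Ext^1$ dimensions. These differ from the compatibility matrices when a cluster contains a maximal root of a tube, and Section~\ref{tubes} shows that the difference does not change the sign. Sections~\ref{fans} and~\ref{ca} deduce the theorems.

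\begin{remark}[Earlier work in affine type]
For skew-symmetric affine type and any seed, Fu and Geng \cite{FG1} proved that distinct cluster \emph{variables} have distinct $\dv$-vectors. Yurikusa \cite{Yu} proved the denominator conjecture for triangulated surfaces when the initial triangulation has no loops and no arcs joining punctures. This covers some seeds of types $A^{(1)}$ and $D^{(1)}$. Theorem~\ref{formula} was proved in those two types in \cite{RS}, and in all skew-symmetric types it is a translation of a theorem of Buan and Marsh \cite{BM}. Its new content is the remaining types. In finite type, Theorem~\ref{main}(2) is the result of \cite{FG2,FG3}, where the exceptional types are checked by an algorithm. The proof here needs no such computation.
\end{remark}

\begin{remark}[Sources of the method]
For one special pair of clusters, our Frobenius category is the category of Cohen--Macaulay modules over a cluster-tilted algebra. Keller and Reiten \cite{KR} proved that this category is stably $3$-Calabi--Yau, and the duality in Proposition~\ref{quiver} adapts their result. The comparison of second syzygies with Auslander--Reiten translates appears in \cite{GS}. Additive functions on translation quivers go back to \cite{HPR}.
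\end{remark}

\section{Background}

\subsection{Almost positive roots}
Let $\Phi$ be an affine root system with simple roots $\alpha_1,\dots,\alpha_n$, and let $c$ be a Coxeter element. We use the following facts from \cite{RS}.

\begin{enumerate}
\item[(R1)] We have $\cm{-\alpha_i}\beta=[\beta:\alpha_i]$ and $\cm\beta{-\alpha_i}=[\beta^\vee:\alpha_i^\vee]$. The degree is preserved by the source-sink bijections $\sigma_s:\Phi_c\to\Phi_{scs}$ and by the permutation $\tau_c$ of $\Phi_c$ \cite[Theorems~4.5 and~4.6]{RS}.
\item[(R2)] A real root in $\Phi_c$ is \newword{transjective} if it lies in the $\tau_c$-orbit of some $-\alpha_i$, and \newword{regular} otherwise. It is compatible with $\delta$ if and only if it is regular. Regular roots are grouped into \newword{tubes}. A tube of rank $t$ has $t$ cyclically ordered simple roots, and its roots in $\Phi_c$ are the sums over proper intervals. Those of length $t-1$ are \newword{maximal}. Roots in different tubes are compatible. Within a tube, $\cm\alpha\beta$ is $-1$ if $\alpha=\beta$ and is $0$ if the intervals are strictly nested. Otherwise it is the number $\adj_\alpha(\beta)$ of simple roots in $\beta$ that are outside $\alpha$ and adjacent to it \cite[Sections~3--5]{RS}.
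\item[(R3)] If a set of regular roots covers no tube entirely, then some transjective root is compatible with all of them. Pairwise compatible regular roots cover no tube \cite[Proposition~5.9 and Lemma~5.10]{RS}.
\item[(R4)] Every $v\in V$ has a unique cluster expansion. A real cluster has $n$ roots, at least two of them transjective. An imaginary cluster consists of $\delta$ and $n-2$ regular roots \cite[Proposition~5.14 and Theorem~6.2]{RS}.
\item[(R5)] Taking $\dv$-vectors in the acyclic seed defined by $c$ identifies cluster variables with real roots in $\Phi_c$, and clusters with real clusters. A source-sink mutation changes these labels by $\sigma_s$ \cite[Theorems~1.2 and~9.6]{RS}.
\end{enumerate}

\subsection{Cluster categories}
From here through Section~\ref{skew}, the Cartan matrix is symmetric. Let $Q$ be the corresponding quiver and let $\C=D^b(\mathbb CQ)/F$ be its cluster category, where $F=\tau^{-1}[1]$ \cite{BMRRT}. Real roots in $\Phi_c$ correspond to indecomposable rigid objects, and real clusters to basic cluster-tilting objects \cite{CK}. We identify such an object with the set of its indecomposable summands. For indecomposable rigid $X$ and $Z$, put
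\[e(X,Z)=\dim\Ext^1_\C(X,Z),\qquad
\eps(X,Z)=\begin{cases}-1&\text{if }X=Z,\\ e(X,Z)&\text{otherwise.}\end{cases}\]
Both functions are symmetric, and we extend them bilinearly. We have
\begin{equation}\label{compare}
\cm XZ=\eps(X,Z),
\end{equation}
with one exception. If $X$ is maximal and $Z\ne X$ is in the same tube and not nested in $X$, then $\eps(X,Z)=2$ and $\cm XZ=1$. Indeed, when one object is transjective, \eqref{compare} follows from (R1) and invariance under $\tau$. For intervals that are not nested, $e(X,Z)$ counts the sides of $X$ on which the adjacent simple lies in $Z$. The two adjacent simples coincide exactly when $X$ is maximal.

For a cluster-tilting object $T$, let $\Lambda=\End_\C(T[-1])$ and
\[H=\Ext^1_\C(T,-)=\Hom_\C(T[-1],-):\C\to\operatorname{mod}\Lambda.\]
The functor $H$ is full and dense, and it kills exactly the maps that factor through $\add T$ \cite{BMR,KR}. It sends $T[-1]$ to the projectives and $T[1]$ to the injectives. If $Z$ has no summand in $T$, then $H(Z[-1])=\tau^{-1}HZ$. The quiver of $\Lambda$ has no loops, and $HZ$ has dimension $e(Y,Z)$ at the vertex $Y\in T$. We write $D$ for linear duality.

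\section{The Frobenius category of two clusters}\label{frob}

Fix cluster-tilting objects $T$ and $M$, and define
\[\G=\Fac HM\cap\Sub HM.\]
This is the category of $\Lambda$-modules that are both quotients and submodules of objects in $\add HM$.

\begin{lemma}\label{frobenius}
The category $\G$ is closed under extensions. It is Frobenius, with projective objects $\add HM$. Moreover:
\begin{enumerate}
\item Each $U\in\Fac HM$ is a quotient of an object of $\add HM$ with kernel in $\G$.
\item $U\in\G$ if and only if $\Hom(U,H(M[1]))=0=\Hom(H(M[-1]),U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is full and $M$ is rigid, $\Hom(HM,H(M[1]))=0$ and $\Hom(H(M[-1]),HM)=0$. Thus $HM$ is $\tau$-rigid and $\tau^{-1}$-rigid. By \cite{AS}, $\Fac HM$ and $\Sub HM$ are closed under extensions, and $HM$ is $\Ext$-projective in the first and $\Ext$-injective in the second.

Write $U=HZ$ and take a triangle $M_1\to M_0\to Z\to M_1[1]$ with $M_i\in\add M$. Then $HM_0\to U$ is a right $\add HM$-approximation whose cokernel embeds in $H(M_1[1])$. Hence $U\in\Fac HM$ if and only if $\Hom(U,H(M[1]))=0$. The kernel of $HM_0\to U$ is a quotient of $HM_1$, so it lies in $\G$. These statements and their duals prove the lemma.
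\end{proof}

\begin{lemma}\label{finite}
The category $\G$ has finitely many indecomposable objects.
\end{lemma}

\begin{proof}
Let $G$ range over the simple regular $\mathbb CQ$-modules in homogeneous tubes. We first show that $HG\in\G$ for only finitely many $G$.

Suppose not. The minimal projective covers in $\G$ of these $HG$ have bounded dimension, so infinitely many of them share a cover $M_0$. Their syzygies are indecomposable, pairwise nonisomorphic, and of bounded dimension. Since $T$ has a transjective summand, only finitely many indecomposables $Z$ outside the homogeneous tubes have $\dim HZ$ below a given bound. So there is an exact sequence $0\to HZ\to M_0\to HG\to0$ with $Z$ in a homogeneous tube. Choose $G'$ in the family, outside the tubes of $Z$ and $G$. There are no nonzero maps in $\C$ between different tubes, so $\Hom(M_0,HG')=0$. But $M_0$ covers $HG'$, a contradiction.

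Now consider the functor on $\operatorname{mod}\mathbb CQ$ given by
\[\varphi(Z)=\Hom(H(M[-1]),HZ)\oplus D\Hom(HZ,H(M[1])).\]
Using $\add T$-approximations and Serre duality, its two summands are a cokernel and a kernel of maps between functors $\Hom_\C(Y,-)$. The latter are sums of $\Hom$ and $\Ext^1$ functors, so $\varphi$ is finitely presented. It therefore has a finite resolution by representable functors, and $\dim\varphi$ is an integer combination of functions $\dim\Hom(Y,-)$.

For a fixed module $Y$, generic $G$, and indecomposable $Z$, we have
\[\dim\Hom(Y,Z)=\frac{\dim Z}{\dim G}\,\dim\Hom(Y,G)+O(1).\]
The error vanishes when $Z$ is in a homogeneous tube containing no summand of $Y$. To see this, recall that $\underline{\dim}\,Z$ is within bounded distance of $\R\delta$. For preprojective $Y$, the left side is the Euler form for all regular $Z$ and all but finitely many other $Z$. For regular or preinjective $Y$, it is bounded.

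The same estimate therefore holds for $\dim\varphi$, and $\varphi(G)\neq0$ for generic $G$ by the first part. So the indecomposables with $\varphi(Z)=0$ have bounded dimension and meet only finitely many tubes. There are finitely many of them, and Lemma~\ref{frobenius}(2) completes the proof.
\end{proof}

\begin{proposition}\label{quiver}
The category $\G$ has almost split sequences. Each component of its stable Auslander--Reiten quiver is $\Z\Delta/\langle\tau^{h+1}\rangle$, where $\Delta$ is a simply laced Dynkin diagram with Coxeter number $h$.
\end{proposition}

\begin{proof}
Let $U=HZ$, where $Z$ has no summand in $T$. Take a triangle $Z[-1]\to T_1\to T_0\to Z$ with $T_i\in\add T[-1]$. It gives an exact sequence
\[\tau^{-1}U\to HT_1\to HT_0\to U\to0.\]
The image $K$ of the first map is a second syzygy of $U$. Composition with $\tau^{-1}U\to K$ defines a map, natural in $U'$,
\[\Ext^2_\Lambda(U,U')\to\uHom_\Lambda(\tau^{-1}U,U')\cong D\Ext^1_\Lambda(U',U).\]
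Since $\Hom_\C(T_0[-1],T[-1])=0$, every map from $\tau^{-1}U$ to a projective factors through $HT_1$. So the displayed map is injective.

Now let $U,U'\in\G$, and let $\Omega$ and $\uHom$ refer to the stable category of $\G$. Since $\Ext^1(HM,U')=0$, the space $\Ext^1(\Omega U,U')$ embeds in $\Ext^2_\Lambda(U,U')$. We obtain an injection
\begin{equation}\label{duality}
\uHom(\Omega^2U,U')\to D\uHom(U',\Omega^{-1}U).
\end{equation}
Applying this twice gives
\[\dim\uHom(A,B)\le\dim\uHom(B,\Omega^{-3}A)\le\dim\uHom(\Omega^{-3}A,\Omega^{-3}B).\]
The outer terms are equal, so \eqref{duality} is bijective. Thus the stable category has a Serre functor, and $\G$ has almost split sequences \cite{RV}.

The orbit construction of $\C$ gives $\Lambda$ a $\Z$-grading. Each indecomposable module has a grading, unique up to the shift $\langle1\rangle$ induced by $F$. In the derived category $Z[-1]=F^{-1}\tau^{-1}Z$, so \eqref{duality} is homogeneous of degree one. In the stable category of graded objects of $\G$, the Serre functor therefore acts on objects as $\Omega^{-3}\langle-1\rangle$, and the translation acts as
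\begin{equation}\label{translation}
\tau=\Omega^{-2}\langle-1\rangle.
\end{equation}
Graded almost split sequences remain almost split when the grading is forgotten, since both kinds come from \eqref{duality}.

The graded stable category is locally finite by Lemma~\ref{finite}. By \cite{XZ,Am}, each component of its Auslander--Reiten quiver is the quotient of some $\Z\Delta$, with $\Delta$ of type $ADE$, by a weakly admissible group. Components are preserved by $\Omega$, hence by $\langle1\rangle$. They are infinite because $\langle1\rangle$ acts freely, so the group is trivial. Each component is then equivalent to the mesh category of $\Z\Delta$ \cite{Am}. Its Serre functor, and hence $\Omega$, acts on vertices as in $D^b(\mathbb C\Delta)$. Thus $\Omega^{-2}=\tau^{-h}$, and \eqref{translation} gives $\langle-1\rangle=\tau^{h+1}$. Forgetting the grading proves the proposition.
\end{proof}

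Let $f$ be a real function on objects of $\G$ that is additive on direct sums. For an almost split sequence $0\to\tau U\to E\to U\to0$ in $\G$, put
\[\partial f(U)=f(\tau U)+f(U)-f(\underline E),\]
where $\underline E$ is $E$ with its projective summands removed.

\begin{proposition}\label{green}
If $\partial f=0$, then $f$ vanishes on all nonprojective indecomposables of $\G$. If $\partial f$ is the indicator function of one indecomposable $Y$, then $f$ is positive on $Y$ and on each nonprojective summand of the middle term of the almost split sequence ending at $Y$.
\end{proposition}

\begin{proof}
Lift $f$ to $\Z\Delta$ and choose a slice $\mathcal S$. In the second case, choose $\mathcal S$ to contain $Y$ and its immediate predecessors. In both cases $\partial f$ vanishes on $\tau^{-1}\mathcal S,\dots,\tau^{-h}\mathcal S$. The Coxeter transformation has order $h$, so $f(\tau^{-h}U)=f(U)$ for $U\in\mathcal S$. Since $f$ has period $\tau^{h+1}$, it follows that $f(\tau U)=f(U)$ on $\mathcal S$. Hence $\partial f|_{\mathcal S}$ is the Cartan matrix of $\Delta$ applied to $f|_{\mathcal S}$. That matrix is invertible, and its inverse has positive entries.
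\end{proof}

\section{Determinants of extension matrices}\label{ext}

Write $\eps(T,M)$ for the $n\times n$ matrix $(\eps(Y,Z))_{Y\in T,\,Z\in M}$.

\begin{proposition}\label{invertible}
The matrix $\eps(T,M)$ is invertible.
\end{proposition}

\begin{proof}
Let $w$ be a row vector with $w\,\eps(T,M)=0$. The column of $Y\in T\cap M$ shows that $w(Y)=0$. The function $f(U)=\sum_Yw(Y)\dim U_Y$ is additive on exact sequences and vanishes on $\add HM$. So $\partial f=0$, and $f$ vanishes on $\G$. By Lemma~\ref{frobenius}(1) it vanishes on all quotients of $HM$, hence on all composition factors of $HM$. Each $Y\in T\setminus M$ has $e(Y,M)\ne0$, so the simple module at $Y$ is such a factor. Thus $w=0$.
\end{proof}

For $X\in T$, let $y_X$ be the unique real linear combination of the summands of $M$ such that
\begin{equation}\label{yX}
\eps(X,y_X)=1\quad\text{and}\quad\eps(Y,y_X)=0\text{ for }Y\in T\setminus\{X\}.
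\end{equation}
Its coefficient on any $Y\in T\cap M$ other than $X$ is zero.

\begin{proposition}\label{sign}
Let $T^*$ be obtained from $T$ by exchanging $X$ for $X^*$ in the same position. Then $\det\eps(T,M)$ and $\det\eps(T^*,M)$ have opposite signs.
\end{proposition}

\begin{proof}
Put $y=y_X$. The ratio of the second determinant to the first is $\eps(X^*,y)$. If $X^*\in M$ then $y=X^*$, and if $X\in M$ then $y=-X$. In both cases the ratio is $-1$. So assume that neither is in $M$. Then $\eps(Y,y)=e(Y,y)$ for all $Y\in T\cup T^*$.

Let $S=HX^*$, the simple module at $X$. Put $u(Z)=\dim\Hom(S,HZ)$ and $v(Z)=\dim\Hom(HZ,S)$. Define $u^*$ and $v^*$ in the same way from $T^*$ and its vertex $X^*$. Consider the exchange triangles $X^*\to B\to X$ and $X\to B'\to X^*$. In the exact sequence
\[\Ext^1_\C(X,Z)\to\Ext^1_\C(B,Z)\to\Ext^1_\C(X^*,Z),\]
the kernel of the first map is the socle of $HZ$ at $X$. The cokernel of the second is the top of $\Ext^1_\C(T^*,Z)$ at $X^*$. This and the other triangle give
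\begin{equation}\label{exchange}
\begin{split}
e(X,Z)+e(X^*,Z)&=e(B,Z)+u(Z)+v^*(Z)\\
&=e(B',Z)+v(Z)+u^*(Z).
\end{split}
\end{equation}

Dehy and Keller \cite[Sections~2 and~3]{DK} show that the two terms of a minimal $T$-presentation of a rigid object have no common summand. They also show that the $X$-coordinate of its index with respect to $T$ is the negative of the $X^*$-coordinate of its index with respect to $T^*$. So $v(M)$ and $v^*(M)$ are the positive and negative parts of one integer, and $v(M)v^*(M)=0$. Dually, $u(M)u^*(M)=0$.

If $u$ and $v^*$ both vanish on $M$, or if $v$ and $u^*$ do, then \eqref{exchange} gives $e(X^*,y)=-1$. Otherwise, after interchanging $T$ and $T^*$ if necessary, $u(M)$ and $v(M)$ are nonzero and $u^*(M)=v^*(M)=0$. Then $S$ is a nonprojective object of $\G$, and $e(X^*,y)=u(y)-1$.

By Proposition~\ref{invertible}, there is a linear function $f$ of dimension vectors that agrees with $\dim\Hom(S,-)$ on $\add HM$. By \eqref{yX}, the combination $Hy$ has the dimension vector of $S$, so $u(y)=f(S)$. The function $\psi=\dim\Hom(S,-)-f$ vanishes on $\add HM$. By the defining property of almost split sequences, $\partial\psi$ is the indicator function of $S$. Proposition~\ref{green} gives $0<\psi(S)=1-u(y)$, so $e(X^*,y)<0$.
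\end{proof}

\section{Maximal roots in tubes}\label{tubes}

We now realize $\C$ as the cluster category of a weighted projective line of domestic type \cite{GL,BKL}. Transjective objects become vector bundles, regular objects become torsion sheaves, and cluster-tilting objects become tilting sheaves. For sheaves,
\[e(Y,Z)=\dim\Ext^1(Y,Z)+\dim\Ext^1(Z,Y).\]

Call $X\in T$ \newword{crossed} if $X$ is maximal in a tube and $e(X,Z)\neq0$ for some $Z\in M$ in that tube. The simple sheaf $S_\circ$ of the tube that is missing from $X$ is then a composition factor of $Z$. For a bundle $E$, the function $e(-,E)$ is additive over composition factors, and its sum over the simples of a tube is $\rk E$. So every bundle $E\in M$ satisfies
\begin{equation}\label{rank}
e(S_\circ,E)=0\quad\text{and}\quad e(X,E)=\rk E.
\end{equation}

\begin{proposition}\label{rho}
If $X$ is crossed, then $\rk y_X\ge0$.
\end{proposition}

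Before the proof, we record the consequence that we need. Write $\cm TM$ for the matrix of compatibility degrees.

\begin{proposition}\label{samesign}
The determinant of $\cm TM$ is a positive multiple of $\det\eps(T,M)$.
\end{proposition}

\begin{proof}
Let $I$ be the set of crossed summands. By \eqref{compare} and \eqref{rank}, the two matrices agree outside the rows in $I$, and
\[\cm X-=\tfrac12\bigl(\eps(X,-)+\rk\bigr)\quad\text{on $M$, for }X\in I.\]
On $M$ we also have $\rk=\sum_{Y\in T}(\rk y_Y)\,\eps(Y,-)$. So the ratio of the determinants is $2^{-|I|}\bigl(1+\sum_{X\in I}\rk y_X\bigr)$, which is positive.
\end{proof}

The rest of this section proves Proposition~\ref{rho}. Put $\rho=\rk y_X$.

\subsection{Reduction to a tube of rank two}
Let the weights be $t,p,q$ at the points $\lambda,0,\infty$, with $X$ supported at $\lambda$. We allow $p=1$ or $q=1$. Let $\mathbb Y$ be the line with weights $p,q$ at $0,\infty$. A sheaf $E$ is a cycle
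\[E_0\to E_1\to\dots\to E_{t-1}\to E_t=E_0(\lambda)\]
of sheaves on $\mathbb Y$ \cite{Le}. We number the cycle so that $e(S_\circ,E)$ is the length of $E_t/E_{t-1}$ when $E$ is a bundle. The exact embedding $\iota A=(A=\dots=A\to A(\lambda))$ has exact adjoints $E\mapsto E_0$ and $E\mapsto E_{t-1}$, so
\[\Ext^1(\iota A,E)=\Ext^1(A,E_0),\qquad\Ext^1(E,\iota A)=\Ext^1(E_{t-1},A).\]

The summands of $T$ outside the tube of $X$ are compatible with $X$, so they lie in the image of $\iota$. Counting summands, they form $\iota\A$ for a tilting sheaf $\A$ on $\mathbb Y$.

Let $E,E'\in M$ lie outside the tube. The map $\iota E_0\to E$ is injective, so $\Ext^1(E_0,E'_0)$ is a quotient of $\Ext^1(E,E')=0$. Hence the summands of all these $E_0$ belong to one tilting sheaf $\B$ on $\mathbb Y$. By \eqref{rank}, $E_{t-1}\cong E_0(\lambda)$. Thus $e(\iota A,E)=N(A,E_0)$, where
\[N(A,B)=\dim\Ext^1(A,B)+\dim\Ext^1(B(\lambda),A).\]
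A summand $Z\in M$ in the tube has $e(\iota A,Z)=\rk A$ and $e(X,Z)=2$ if it contains $S_\circ$. Otherwise both numbers are zero.

Let $\kappa$ be the total coefficient in $y_X$ of the summands in the tube that contain $S_\circ$. Let $y_0$ be obtained by applying $E\mapsto E_0$ to the terms of $y_X$ outside the tube. Then $\rk y_0=\rho$, and $y_0$ has coefficient zero on the torsion summands of $\A$. Equations \eqref{yX} give
\[N(A,y_0)+\kappa\rk A=0\quad(A\in\A),\qquad\rho+2\kappa=1.\]

These equations do not involve $t$, and the weights $2,p,q$ are again domestic. Put $\iota'B=(B\to B(\lambda)=B(\lambda))$. For $t=2$, let $X$ and $P=S_\circ$ be the two simples at $\lambda$. The equations then say that $\kappa P+\iota'y_0$ solves \eqref{yX} for the tilting sheaves
\[T=X\oplus\iota\A,\qquad M=P\oplus\iota'\B.\]
So it is enough to treat this case.

Let $w$ be the row of $\eps(T,M)^{-1}$ indexed by $P$, and call $w(Y)$ the \newword{weight} of $Y\in T$. Then $w(X)=\kappa$, and each $Z\in M$ gives an equation
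\begin{equation}\label{weights}
\sum_{Y\in T}w(Y)\,\eps(Y,Z)=\begin{cases}1&\text{if }Z=P,\\0&\text{otherwise.}\end{cases}
\end{equation}
The equation for $P$ shows that \emph{$\rho$ is the total weight of the bundles in $T$}.

\subsection{Staircases}
We use the annulus model for $\mathbb Y$ \cite{CRZ} in the following form. The indecomposable bundles are the line bundles $\mathcal O(i\vec x_0-j\vec x_\infty)$, identified with points $(i,j)\in\Z^2$ modulo $(p,q)$. Twisting by $\lambda$ adds $(p,0)$. The dimension of $\Hom(a,b)$ is the number of translates of $b$ weakly southeast of $a$. The dimension of $\Ext^1(a,b)$ is the number of translates of $b$ strictly northwest of $a$.

The indecomposable rigid sheaves at $0$ are integer intervals of length between $2$ and $p$, modulo translation by $p$. The value of $e$ on such an interval and $(i,j)$ is the number of its translates that \newword{cover} $i$, meaning that they contain $i$ in their interior. On two intervals, $e$ counts crossing translates. Sheaves at $\infty$ are described in the same way, using $j$ and $q$.

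The line bundles of a tilting sheaf are the vertices of a periodic \newword{staircase}, a path of eastward and northward steps of positive integer lengths. The tilting sheaf also contains the interval spanned by each step of length at least $2$, and its remaining summands are subintervals of these. A \newword{side} of a staircase is a maximal straight segment. The symmetry $(i,j)\mapsto(-j,-i)$ exchanges $0$ with $\infty$ and horizontal with vertical.

Let $\Pi_\A$ and $\Pi_\B$ be the staircases of $\A$ and $\B$. Call a vertex $a$ of $\Pi_\A$
\begin{itemize}
\item \newword{upper} if no vertex of $\Pi_\B$ is strictly northwest of $a$, that is, if $\Ext^1(a,b)=0$ for all vertices $b$ of $\Pi_\B$;
\item \newword{lower} if no vertex of $\Pi_\B$ is strictly southeast of $a-(p,0)$, that is, if $\Ext^1(b(\lambda),a)=0$ for all such $b$;
\item \newword{mixed} if it is neither.
\end{itemize}
A staircase meets one of these open quadrants only if it has a vertex there.

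If $a$ is both upper and lower, then $\Pi_\B$ contains the segment from $a-(p,0)$ to $a$, and so has a corner at $a$. Then $e(\iota a,Z)=0$ for all $Z\in M\setminus\{P\}$, while $e(\iota a,P)=1$. So $w$ is the unit vector at $\iota a$, and $\rho=1$. \emph{From now on we assume that no vertex is both upper and lower.} Unless stated otherwise, vertices and sides are counted modulo $(p,q)$. A \newword{run} is a maximal set of consecutive mixed vertices.

\begin{lemma}\label{runs}
Each run has nonnegative total weight.
\end{lemma}

\begin{proof}
Since $P=X[1]=X[-1]$, the module $HP$ is both the projective and the injective at $X$. It has dimension $2$ at $X$, dimension $1$ at each bundle of $T$, and dimension $0$ elsewhere. Its top and socle account for the two dimensions at $X$.

Let $P'$ be the sum of the images of all nonisomorphisms from summands of $HM$ to $HP$. Let $P''$ be the intersection of the kernels of all nonisomorphisms from $HP$ to summands of $HM$. Both are proper nonzero submodules. By construction, $P'\to HP$ is minimal right almost split in $\G$, and $HP\to HP/P''$ is minimal left almost split in $\G$. The modules $P'$ and $HP/P''$ are indecomposable, having simple socle and simple top respectively.

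We compute the supports. Let $a$ and $b$ be vertices of $\Pi_\A$ and $\Pi_\B$. The space $\Hom_\C(\iota'b,P)$ is spanned by the surjection in $0\to\iota b\to\iota'b\to P\to0$. Its image under $H$, at the vertex $\iota a$, is dual to the first map in
\[\Ext^1(P,\iota a)\to\Ext^1(b(\lambda),a)\to\Ext^1(b,a)\to0.\]
When the middle term is nonzero, the last term has dimension one less. So $P'$ is nonzero at $\iota a$ exactly when $a$ is not lower. Likewise $\Hom_\C(P,\iota'b)$ is one-dimensional, and its generator acts at $\iota a$ as the first map in
\[\Ext^1(X,\iota'b)\to\Ext^1(a,b)\to\Ext^1(a(-\lambda),b)\to0.\]
So $P''$ is nonzero at $\iota a$ exactly when $a$ is upper. Torsion summands of $M$ other than $P$ have no maps to or from $P$.

Hence $P''\subseteq P'$, and $W=P'/P''$ is one-dimensional at the mixed vertices and zero elsewhere. Of the maps in $\C$ between bundles of $T$, only sheaf maps act nontrivially on $HP$. These are linear combinations of composites of maps between consecutive vertices. So $W$ is a direct sum of modules, one supported on each run.

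The exact sequence $0\to P'\to HP\oplus W\to HP/P''\to0$ lies in $\G$ and does not split. So $Y=HP/P''$ is not projective in $\G$. The irreducible map $HP\to Y$ is a component of the almost split sequence ending at $Y$. That sequence therefore has the form $0\to P'\to HP\oplus W'\to Y\to0$. Since $P'\to HP$ is injective and $HP\to Y$ is surjective, $W'$ is the image of $P'\to Y$, which is $W$. No other almost split sequence has $HP$ in its middle term.

By \eqref{weights}, the function $f(U)=\sum_{Z\in T} w(Z)\dim U_Z$ is $1$ on $HP$ and $0$ on the other summands of $HM$. Thus $\partial f$ is the indicator function of $Y$. By Proposition~\ref{green}, $f$ is nonnegative on every summand of $W$.
\end{proof}

\begin{lemma}\label{balance}
The upper vertices and the lower vertices have the same total weight.
\end{lemma}

\begin{proof}
Add the equations \eqref{weights} over the corners of $\Pi_\B$, with sign $+$ at northwest corners and $-$ at southeast corners. The terms from $X$ and from intervals cancel, since the corners pair up along rows and along columns. If $\Pi_\B$ meets an open northwest quadrant, then the signs of its corners there sum to $1$. For a southeast quadrant they sum to $-1$. So the coefficient of $w(\iota a)$ is $1$ if $a$ is lower, $-1$ if $a$ is upper, and $0$ if $a$ is mixed.
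\end{proof}

\begin{lemma}\label{side}
Let $\sigma$ be a side of $\Pi_\A$ from $(0,0)$ to $(\xi,0)$. Suppose that a horizontal side of $\Pi_\B$ contains $[\xi,p]\times\{q\}$. If $\xi=p$, suppose also that $(p,q)$ is not a vertex of $\Pi_\B$. If $\kappa>0$, then the vertices of $\sigma$ have total weight $w(\sigma)>\rho/2$.
\end{lemma}

\begin{proof}
In this proof we use the full staircases in $\Z^2$ and all translates of intervals. Let $\omega=\rho-w(\sigma)$, and put $\theta=\kappa+\omega$. Thus $\omega$ is the weight of the vertices of $\Pi_\A$ with $0<j<q$, all of which have $\xi\le i\le p$.

Let $m(i)$ be the weight of the vertices of $\Pi_\A$ in column $i$. Let $m'(i)$ be the weight of the intervals of $\A$ at $0$ that cover $i$. If $\Pi_\A$ has a vertex in column $i$ then $m'(i)=0$, and otherwise $m(i)=0$. For a vertex $(i,q)$ of $\Pi_\B$, equation \eqref{weights} reads
\begin{equation}\label{row}
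\kappa+w\{i'>i,\ j'<q\}+w\{i'<i,\ j'>0\}+m'(i)=0,
\end{equation}
where the sets consist of vertices $(i',j')$ of $\Pi_\A$.

Let $i_1\le\xi$ be largest, and $i_2\ge p$ smallest, such that $(i_1,q)$ and $(i_2,q)$ are vertices of $\Pi_\B$. For a vertex $(i,q)$ strictly between these, \eqref{row} says that $m(i)-m'(i)=\theta$. So each of $m(i)$ and $-m'(i)$ is $0$ or $\theta$. Adding \eqref{row} for $i_1$ and $i_2$ gives
\begin{equation}\label{ends}
2\kappa+\omega+E=0,\quad\text{where }E=m'(i_1)+m'(i_2)+\sum_{i_1<i<i_2}m(i).
\end{equation}

Consider a step of $\Pi_\B$ from $(i,q)$ to $(i^+,q)$, with $i_1\le i<i^+\le i_2$. If it covers no column containing a vertex of $\Pi_\A$, then $\sum_{i<k<i^+}m(k)=0$. Otherwise its interval belongs to $\B$ and not to $\A$. The intervals of $\A$ that cross it are exactly those covering $i$ or $i^+$, and none covers both. So \eqref{weights} for this interval gives
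\[\sum_{i<k<i^+}m(k)=-m'(i)-m'(i^+).\]

Substitute these sums into $E$. If $i_1=\xi$ then $m'(i_1)=0$. If $i_1<\xi$ then the first step covers column $\xi$, and $m'(i_1)$ cancels. The same holds for $m'(i_2)$. Every remaining term is $0$ or $\theta$, so $E=s\theta$ for an integer $s\ge0$. Now \eqref{ends} gives $\kappa=-(1+s)\theta$. Hence $\theta<0$, and
\[w(\sigma)=\rho+\kappa-\theta>\rho+\kappa=\frac{1+\rho}2>\frac\rho2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rho}]
Suppose $\rho<0$. Then $\kappa>0$. By Lemmas~\ref{runs} and~\ref{balance}, the upper vertices and the lower vertices have the same negative total weight $K$. In particular, both kinds exist.

Call a side of $\Pi_\A$ \newword{good} if its northwest end is upper and its southeast end is lower. We claim that any upper vertex and any lower vertex lie on a common good side. Translate so that the upper vertex is $(0,0)$ and the lower vertex is $(\xi,\eta)\in[0,p]\times[0,q]$. If $\xi<p$, then over the open interval $(\xi-p,0)$ the path $\Pi_\B$ has height at most $0$ and at least $\eta$. So $\eta=0$, and $\Pi_\B$ contains $[\xi-p,0]\times\{0\}$. If $\xi=p$, then the lower vertex is directly south of $(p,q)$. In both cases the two vertices share a side, with the upper one to the northwest. Moving northwest along a side preserves being upper, and moving southeast preserves being lower. This proves the claim.

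The argument also shows that Lemma~\ref{side} applies to every good horizontal side of length less than $p$. By symmetry it applies to every good vertical side of length less than $q$. Moreover, if a union of good sides contains all nonmixed vertices, then its complement is a union of runs. Such a union therefore has weight at most $\rho$.

Suppose first that $\Pi_\A$ has just two sides, with corners $(0,0)$ and $(p,0)$. These corners are upper and lower respectively, so $\Pi_\B$ passes through $(0,0)$. If $(0,0)$ is a vertex of $\Pi_\B$, then its equation \eqref{weights} reads $\kappa=0$, a contradiction. So it is interior to a step, which by symmetry we take to be horizontal. The ends of this step show that all interior vertices of the vertical side of $\Pi_\A$ are mixed. So the horizontal side has weight at most $\rho$, contradicting Lemma~\ref{side}.

Now suppose that $\Pi_\A$ has at least four sides. Then every good side has weight greater than $\rho/2$. We choose good sides $\sigma_1,\sigma_2$ that together contain all nonmixed vertices and satisfy $w(\sigma_1\cap\sigma_2)\le0$.
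\begin{itemize}
\item If there is only one good side, take it twice. Its weight is at most $\rho<0$.
\item If there are exactly two and they share a corner, take both. By the claim, the shared corner is the only vertex of its kind, so its weight is $K<0$.
\item Otherwise there are two disjoint good sides, and we take these. By the claim, $\Pi_\A$ has exactly four sides, and its only nonmixed vertices are the four corners.
\end{itemize}
In each case
\[\rho<w(\sigma_1)+w(\sigma_2)=w(\sigma_1\cup\sigma_2)+w(\sigma_1\cap\sigma_2)\le\rho,\]
a contradiction.
\end{proof}

\section{The maps $D_C$}\label{fans}

In this section we prove Theorem~\ref{homeo}, first in the skew-symmetric case and then by folding.

\subsection{The skew-symmetric case}\label{skew}

\begin{lemma}\label{cont}
For each real cluster $C$, the map $D_C$ is continuous, and it is injective on each cone of $\Fan_c(\Phi)$.
\end{lemma}

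\begin{proof}
Each $\beta\in\Phi_c$ is $r\delta+O(1)$ for some $r\ge0$. Outside finitely many $\beta$, the degree $\cm\alpha\beta$ is the maximum of two linear functions of $\beta$, and the same expression gives $\cm\alpha\delta$ \cite[Definition~4.3]{RS}. So for fixed $\alpha$,
\begin{equation}\label{asymp}
\cm\alpha\beta=r\cm\alpha\delta+O(1).
\end{equation}

Let $v_k\to v$. The cluster expansions of the $v_k$ have at most $n$ terms, and these terms are bounded. Pass to a subsequence along which each term converges, and its root is either constant or tends to infinity. A term of the second kind tends to some $s\delta$, and by \eqref{asymp} its image tends to $sD_C(\delta)$. If there is such a term, then \eqref{asymp} shows that every constant real root is compatible with $\delta$. So the limits of the terms form the cluster expansion of $v$, and $D_C(v_k)\to D_C(v)$ along the subsequence. Every subsequence has such a refinement, so $D_C$ is continuous.

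Injectivity on real cones follows from Propositions~\ref{invertible} and~\ref{samesign}. Let $R\cup\{\delta\}$ be an imaginary cluster. By (R3), $R$ misses a simple sheaf in each tube, so some line bundle $L$ is compatible with $R$. Let $L_k$ be the twist of $L$ by $k$ times an ordinary point. Then $R\cup\{L_k,L_{k+1}\}$ is a real cluster. For $Y\in C$ and large $k$, the Riemann--Roch formula gives
\[\cm Y{L_{k+1}}-\cm Y{L_k}=\rk Y=\cm Y\delta.\]
So the images of $R$ and $\delta$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homeo} in the skew-symmetric case]
If $C$ consists of the negative simple roots, then $D_C$ takes simple-root coordinates, by (R1). So it is enough to pass from a cluster $C$ to an adjacent cluster $C^*$. Say they differ in the last position and $D_C$ is a homeomorphism. Then
\[D_{C^*}D_C^{-1}(z_1,\dots,z_n)=(z_1,\dots,z_{n-1},g(z))\]
for a continuous function $g$. On the image of the cone of a real cluster $M$, the function $g$ is linear, with
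\[\frac{\partial g}{\partial z_n}=\frac{\det\cm{C^*}M}{\det\cm CM}<0\]
by Propositions~\ref{sign} and~\ref{samesign}.

The interiors of these images cover $\R^n$ outside a countable union of hyperplanes. Take a line parallel to the last axis and contained in none of the hyperplanes. On it, $g$ has negative derivative outside a countable set, so $g$ is decreasing. Such lines are dense, so $g$ is weakly decreasing on every line parallel to the last axis.

If $g$ were constant on a segment of such a line, then two points of the segment would come from the same cone, since there are only countably many cones. This contradicts Lemma~\ref{cont}. So $D_{C^*}$ is injective. By invariance of domain it is open, and by homogeneity it is onto.
\end{proof}

\begin{remark}
The same proof works with $\eps$ in place of the compatibility degree, keeping the value at $\delta$, and then Section~\ref{tubes} is not needed. It shows that $\tau$-rigid modules over a cluster-tilted algebra of affine type are determined by their dimension vectors. For types $A^{(1)}$ and $D^{(1)}$ this is contained in \cite{Yu}.
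\end{remark}

\subsection{Folding}\label{fold}
Every affine root system is a rescaling $\beta\mapsto\lambda_\beta\beta$ of a standard one. Rescaling preserves the fan, and for real $\alpha$ it multiplies $\cm\alpha\beta$ by $\lambda_\beta/\lambda_\alpha$ \cite[Proposition~4.12]{RS}. So it changes $D_C$ by a positive diagonal matrix. It remains to treat four standard types. Each arises from a simply laced system $\tilde\Phi$ and a group $\Gamma$ of diagram automorphisms.
\begin{center}
\begin{tabular}{c|c|l|l}
$\Phi$&$\tilde\Phi$&$\Gamma$&ranks of the tubes of $\tilde\Phi$\\\hline
$B^{(1)}_{n-1}$&$D^{(1)}_n$&swaps the leaves of one fork&$n-2,\ \{2,2\}$\\
$C^{(1)}_{n-1}$&$A^{(1)}_{2n-3}$&reflection fixing two nodes&$\{n-1,n-1\}$\\
$F^{(1)}_4$&$E^{(1)}_6$&swaps two arms&$2,\ \{3,3\}$\\
$G^{(1)}_2$&$D^{(1)}_4$&rotates three leaves&$\{2,2,2\}$
\end{tabular}
\end{center}
Let $\pi$ be the averaging map onto the $\Gamma$-fixed subspace, which we identify with $V$. The simple roots of $\Phi$ are the averages of those of $\tilde\Phi$. The element $c$ lifts to a $\Gamma$-invariant Coxeter element $\tilde c$.

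The group $\Gamma$ permutes the tubes in braces freely and transitively, and it fixes any other tube pointwise. The map $\pi$ takes the simple roots of each tube bijectively to those of a tube of $\Phi$, inducing a bijection from orbits of tubes to tubes. For one choice of $c$, this can be read from \cite[Table~1]{RS}. In the last row, orient the three rotated leaves toward the center and the center toward the fourth leaf. Each tube then contains the sum of the central simple root and one rotated leaf. Other choices of $c$ follow by source-sink moves, since the folded diagrams are trees.

The map $\pi$ also intertwines $\tau_{\tilde c}$ and $\tau_c$. So it identifies $\Gamma$-orbits of real roots in $\tilde\Phi_{\tilde c}$ with real roots in $\Phi_c$. Each orbit is pairwise compatible and pairwise orthogonal, and its sum is the corresponding coroot. Moreover,
\begin{equation}\label{folded}
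\cm\alpha{\pi\tilde\beta}=\sum_{\pi\tilde\alpha=\alpha}\cm{\tilde\alpha}{\tilde\beta}.
\end{equation}
This follows from (R1) if either root is transjective, and from (R2) otherwise. It also holds for $\tilde\beta=\tilde\delta$, if the left side is extended by positive homogeneity.

By \cite{Du,De}, each mutation sequence for $\Phi$ lifts to a sequence of mutations along $\Gamma$-orbits, with no arrows inside an orbit. Identifying the initial variables within each orbit specializes the lifted coefficient-free seeds to the folded ones.

This specialization sends $x(\tilde\beta)$ to $x(\pi\tilde\beta)$. To see this by induction, suppose that the seed labeled $C$ lifts to the seed labeled $\tilde C=\pi^{-1}C$, and mutate at $\alpha$. There are no arrows inside $\pi^{-1}\alpha$. So the real roots outside $\tilde C$ that are compatible with $\tilde C\setminus\pi^{-1}\alpha$ are exactly the new ones, and they form one orbit. By \eqref{folded}, it is the orbit over the new root of the folded cluster. In particular, $\pi^{-1}C$ is a real cluster for every real cluster $C$.

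\begin{proof}[End of the proof of Theorem~\ref{homeo}]
By \eqref{folded}, the cluster expansion in $\tilde\Phi$ of a vector $v\in V$ is obtained from its expansion in $\Phi$ by writing each root as the average of its orbit. The coordinates of $D_{\tilde C}(v)$ are constant on each orbit, and their sums over the orbits are the coordinates of $D_C(v)$. Hence $D_C$ is continuous and injective. As before, it is a homeomorphism.
\end{proof}

\section{Connections with cluster algebras}\label{ca}

Denominator vectors do not depend on coefficients \cite[Section~7]{FZ4}, so we work without them. Let $d(\alpha,\beta)$ be the exponent of $x(\alpha)$ in the denominator of $x(\beta)$, computed in a cluster containing $x(\alpha)$. Cao and Li \cite[Theorem~6.3]{CL} proved that this number does not depend on the cluster, and that it is positive when the two variables lie in no common cluster. By (R5), $d$ is invariant under source-sink moves. As a function of $\beta$, it satisfies the tropicalized exchange relations \cite[(7.7)]{FZ4}.

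\begin{proof}[Proof of Theorem~\ref{formula}]
We must show that $d(\alpha,\beta)=\cm\alpha\beta$.

In the skew-symmetric case, \cite[Theorem~A]{BM} says that $d(X,Z)=\eps(X,Z)$, except that $1$ is subtracted when $X$ is maximal and $Z$ lies in its tube but outside its wing. By \eqref{compare}, this is the compatibility degree.

Rescaling multiplies the entry $b_{ik}$ of every exchange matrix by $\lambda_k/\lambda_i$. By the tropicalized exchange relations, it multiplies $d(\alpha,\beta)$ by $\lambda_\beta/\lambda_\alpha$, as it does $\cm\alpha\beta$. So we may assume that $\Phi$ is one of the four types in Section~\ref{fold}.

\smallskip\noindent\textbf{Case 1: $\alpha$ is transjective.}
Applying a power of $\tau_c$, we may take $\alpha=-\alpha_i$. The assertion is then (R1) and (R5).

\smallskip\noindent\textbf{Case 2: some transjective root is compatible with both $\alpha$ and $\beta$.}
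We may take that root to be $-\alpha_j$. Then $\alpha$ and $\beta$ lie in the finite parabolic subsystem omitting $\alpha_j$. They label cluster variables of the finite type algebra obtained by freezing $x(-\alpha_j)$. In finite type the formula is due to Ceballos and Pilaud \cite[Corollary~3.3]{CP}, and the compatibility degree restricts to parabolic subsystems \cite[Proposition~4.15]{RS}. By (R3), this case includes all pairs of regular roots that do not together cover a tube.

\smallskip\noindent\textbf{Case 3: $\alpha$ is regular and $\beta$ is transjective.}
By (R3), we may assume that $\alpha$ is compatible with some $-\alpha_j$. The formula then holds for $\beta=-\alpha_j$, and by Case~2 for the other negative simple roots. If $s_i$ is initial or final in $c$, the exchange relation at $i$ gives
\[d(\alpha,\alpha_i)=-[\alpha^\vee:\alpha_i^\vee]-\sum_{k\ne i}a_{ki}[\alpha^\vee:\alpha_k^\vee]=[s_i\alpha^\vee:\alpha_i^\vee]=\cm\alpha{\alpha_i}.\]
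So the formula holds on the cluster obtained by this source-sink mutation. Repeating the step reaches every transjective root.

\smallskip\noindent\textbf{Case 4: $\alpha$ and $\beta$ together cover a tube.}
We use induction on the length of the interval $\beta$. If the length is $1$, then $\alpha$ is maximal and $\cm\alpha\beta=1$. By \cite{CL}, $d(\alpha,\beta)\ge1$. On the other hand, $x(\beta)$ is a specialization of $x(\tilde\beta)$. By the skew-symmetric case and \eqref{folded}, the denominator of $x(\tilde\beta)$ has total degree $1$ in the variables that specialize to $x(\alpha)$. So $d(\alpha,\beta)\le1$.

Now let $\beta=[i,j]$ have length at least $2$. An almost split sequence in a tube of $\tilde\Phi$ gives, by \cite{CC} and specialization,
\[x([i,j-1])\,x([i+1,j])=x([i,j])\,x([i+1,j-1])+1,\]
where $x(\emptyset)=1$. No subinterval $\beta'$ of $\beta$ contains $\alpha$, so $\cm\alpha{\beta'}=\adj_\alpha(\beta')$ for each of them. By induction and Case~2, this equals $d(\alpha,\beta')$ for the three proper subintervals above. The left side thus has a pole along $x(\alpha)=0$ of order at least $\adj_\alpha(\beta)$, which is positive. Comparing pole orders gives
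\begin{align*}
d(\alpha,\beta)&=\adj_\alpha([i,j-1])+\adj_\alpha([i+1,j])-\adj_\alpha([i+1,j-1])\\
&=\adj_\alpha(\beta)=\cm\alpha\beta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In affine type, let $C$ label the cluster of $\Sigma$. By Theorem~\ref{formula}, the cluster monomial $\prod x(\beta)^{m_\beta}$ has $\dv$-vector $D_C(\sum m_\beta\beta)$. Both assertions follow from Theorem~\ref{homeo} and the uniqueness of cluster expansions.

In finite type we may assume that the Dynkin diagram is connected. Add an affine node to an acyclic seed. The seeds of the finite type algebra are those reached without mutating at the new node. Their $\dv$-vectors are the affine ones, with the coordinate of the new node, which is zero, omitted. So both assertions follow from the affine case.
\end{proof}

\end{document}
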